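# A short proof that a normal quartic surface in characteristic 2 has at most 14 singular points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catanese and Schütt proved that a normal quartic surface in characteristic 2 has at most 14 singular points. They also proved that in the extremal case all of these are nodes and the minimal resolution is a supersingular K3 surface, and that the variety of 14-nodal quartics has a component of dimension 24. We give a short proof of all these statements by counting global vector fields. The proof also determines the equation of every quartic with at least 13 singular points. It follows that the variety of 14-nodal quartics is irreducible, which answers a question of Catanese.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic 2. Let $X=\{F=0\}\subset\mathbb P^3_K$ be a normal quartic surface, that is, a quartic with finitely many singular points, and let $\nu$ be their number. A *node* is a double point whose projectivized tangent cone is a smooth conic. A K3 surface is *supersingular* if its Picard number is 22.

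### Previous results

Catanese [C] proved that $\nu\le16$ and gave examples with $\nu=14$. The sharp result is the following.

**Theorem (Catanese–Schütt [CS1, Theorem 1]).** *One has $\nu\le14$. If $\nu=14$, then all singular points are nodes and the minimal resolution of $X$ is a supersingular K3 surface. The variety of quartics with 14 nodes contains an irreducible component of dimension 24.*

To my knowledge, the proof in [CS1] is the only one in the literature. It combines the following ingredients:

- the degree formula for the Gauss map, with local estimates at non-rational singularities;
- a case analysis of quartics whose dual surface is a plane;
- wild ramification of elliptic fibrations, and the theory of quasi-elliptic fibrations;
- Tate's algorithm and moduli counts for Weierstrass models;
- the combinatorics of lines and planes through the singular points.

Building on this, the sequel [CS2] shows that $\nu\ge13$ already forces supersingularity.

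### Results

Write $F_i=\partial F/\partial x_i$, and $\partial_vF=\sum v_iF_i$ for $v\in K^4$. Call a quartic *strange* if $\partial_vF=0$ for some $v\ne0$. In coordinates with $v=(1,0,0,0)$, this means that

$$F=a\,x_0^4+x_0^2\,Q(x_1,x_2,x_3)+B(x_1,x_2,x_3),\tag{1}$$

where $a\in K$ and $Q,B$ are forms of degrees 2 and 4.

Let $Z\subset X$ be the finite scheme defined by $F_0,\dots,F_3$, and let $\tau$ be its length. Then $\tau=\sum_p\tau_p$, where

$$\tau_p=\dim_K\mathcal O_{\mathbb P^3,p}/(f,f_s,f_t,f_u)$$

is the Tjurina number of an affine equation $f(s,t,u)$ of $X$ at the singular point $p$.

**Theorem A.** *Let $X$ be a normal quartic. If $X$ is strange, then $\tau=28$. Otherwise $\tau\le24$.*

In characteristic 2 every singular point has $\tau_p\ge2$, so the bound $\nu\le14$ is an immediate consequence. We deduce the following statement, which contains the theorem of Catanese and Schütt.

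**Theorem B.** *Let $X$ be a normal quartic with $\nu$ singular points.*

1. *One has $\nu\le14$. If $\nu=14$, then all singular points are nodes.*
2. *If $\nu\ge13$, then $X$ is strange, and its minimal resolution is a unirational, supersingular K3 surface.*
3. *The normal quartics with 14 nodes form an irreducible locally closed subset of dimension 24 in the space $\mathbb P^{34}$ of all quartics.*

Besides the proof itself, the new results are Theorem A, the strangeness and unirationality in part 2, and the irreducibility in part 3. Whether every 14-nodal quartic has the form (1) is stated as an open question in [C, §2.4]. Part 2 also reproves the bound $\nu\le12$ of [CS2] for the non-supersingular case.

### Sources of ideas

Over $\mathbb C$, du Plessis and Wall [dPW] relate large Tjurina numbers to vector fields of low degree. In characteristic 2, the link between a trivial tangent sheaf and total Tjurina number 24 is familiar from canonical covers of Enriques surfaces [EHS, Sch, M].

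The family (1), its parameter count and the double plane of §4.2 come from [CS1], where the Hilbert–Burch theorem is also used in a special case. The example in §4.3 follows a construction of Schütt [C, §2.3]. No result from any of these papers is assumed.

### Standard facts used

- **Serre duality** [H, III.7]. For a coherent sheaf $\mathcal G$ on $X$, one has $H^2(X,\mathcal G)^*\cong\operatorname{Hom}(\mathcal G,\omega_X)$.
- **Hilbert–Burch** [E, Theorem 20.15]. Let $R$ be a Noetherian local ring. Suppose that the ideal $J$ of maximal minors of a $2\times3$ matrix over $R$ is the unit ideal or contains a regular sequence of length 2. Then the rows and the signed minors give an exact sequence $0\to R^2\to R^3\to R\to R/J\to0$.
- **Rational double points** [A]. Suppose that every singular point of a projective surface $Y$ is of type $A_n$, that is, formally isomorphic to $st+u^{n+1}=0$ for some $n\ge1$. Then the minimal resolution $\sigma:Y'\to Y$ satisfies $\omega_{Y'}\cong\sigma^*\omega_Y$ and $H^1(\mathcal O_{Y'})\cong H^1(\mathcal O_Y)$.
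- **Castelnuovo's criterion** [Z]. A smooth projective surface with $H^1(\mathcal O)=H^0(\omega^{\otimes2})=0$ is rational.
- **Shioda's theorem** [Sh]. The Picard number of a smooth projective unirational surface equals $b_2$.

The last three facts are needed only for the statement about the minimal resolution.

## 2. Proof of Theorem A

The surface $X$ is integral. As for any quartic, $H^0(\mathcal O_X(1))$ is the space of linear forms, and

$$\omega_X\cong\mathcal O_X,\qquad H^1(\mathcal O_X)=0,\qquad\chi(\mathcal O_X(n))=2n^2+2.$$

Put $\mathcal E=T_{\mathbb P^3}|_X$. We have the Euler sequence and the sequence defining the tangent sheaf $T$ of $X$:

$$0\to\mathcal O_X\to\mathcal O_X(1)^4\to\mathcal E\to0,\tag{2}$$

$$0\to T\to\mathcal E\xrightarrow{\ dF\ }\mathcal O_X(4)\to\mathcal O_Z(4)\to0.\tag{3}$$

Here $dF$ sends the class of $(\xi_0,\dots,\xi_3)$ to $\sum\xi_iF_i$.

Let $U=X\setminus Z$ be the smooth locus. The tangent bundle $T_U=T|_U$ has rank 2 and trivial determinant, so $T_U^\vee\cong T_U$. Since $X$ is normal, sections over $U$ of a vector bundle on $X$ extend uniquely to $X$. The same then holds for $T$, which is the kernel of a map of vector bundles. Thus

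$$H^0(U,\mathcal O_U)=K,\qquad H^0(U,T_U)=H^0(X,T).\tag{4}$$

**Lemma 1.** *One has $2h^0(T)\ge\tau-20$.*

*Proof.* By (2), $\chi(\mathcal E)=4\cdot4-2=14$. By (3),

$$\chi(T)=14-34+\tau=\tau-20.$$

Serre duality and restriction to the dense open set $U$ give

$$H^2(X,T)^*\cong\operatorname{Hom}(T,\mathcal O_X)\hookrightarrow H^0(U,T_U^\vee)\cong H^0(U,T_U)=H^0(X,T).$$

Hence $\chi(T)\le h^0(T)+h^2(T)\le2h^0(T)$. ∎

**Lemma 2.** *If $h^0(T)\ge3$, then $X$ is strange.*

*Proof.* Choose $K$-linearly independent sections $\theta,\theta'$ of $T$. Their wedge product is a section of $\det T_U\cong\mathcal O_U$, hence a constant. If it were nonzero, then $T_U\cong\mathcal O_U^2$, and (4) would give $h^0(T)=2$. So $\theta\wedge\theta'=0$.

By (2) and $H^1(\mathcal O_X)=0$, the space $H^0(\mathcal E)$ consists of the $4\times4$ matrices over $K$ modulo scalar matrices. A matrix $M$ corresponds to the vector field $x\mapsto Mx \bmod x$. Let $M$ and $N$ represent $\theta$ and $\theta'$. Then $x\wedge Mx\wedge Nx$ vanishes on $X$. Its coordinates are cubic forms and $X$ is an integral quartic, so

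$$x\wedge Mx\wedge Nx=0\quad\text{identically on }K^4.$$

Therefore $x\wedge Mx$ and $x\wedge Nx$, whose coordinates are quadratic forms, are linearly dependent over $K(x_0,\dots,x_3)$. They are linearly independent over $K$, because a matrix having every nonzero vector as an eigenvector is scalar. Hence

$$g\cdot(x\wedge Nx)=h\cdot(x\wedge Mx)$$

for coprime forms $g,h$ of the same positive degree. In particular, $g$ divides every coordinate of $x\wedge Mx$.

So every nonzero point of the hypersurface $\{g=0\}\subset K^4$ is an eigenvector of $M$. As $M$ has finitely many eigenspaces, one of them has dimension at least 3. Subtracting a scalar matrix, we may assume that this eigenspace is the kernel. Since $\theta\ne0$, the matrix $M$ then has rank one, say $Mx=\ell(x)v$ with $\ell$ a nonzero linear form and $v\ne0$.

The condition $dF(\theta)=0$ now says that $F$ divides $\ell\cdot\partial_vF$. Since $F$ is irreducible of degree 4, this forces $\partial_vF=0$. ∎

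**Lemma 3.** *If $X$ is strange, then $\tau=28$.*

*Proof.* Choose coordinates with $F_0=0$. In characteristic 2 the second derivatives $F_{ii}$ vanish. Euler's identity for the cubic $F_1$ therefore reads $F_1=x_2F_{12}+x_3F_{13}$, and similarly for $F_2$ and $F_3$. So $F_1,F_2,F_3$ are the maximal minors of

$$\begin{pmatrix}x_1&x_2&x_3\\F_{23}&F_{13}&F_{12}\end{pmatrix}.$$

They define the finite subscheme $Z$ of the Cohen–Macaulay surface $X$. By Hilbert–Burch, applied to the local rings of $X$, the sequence

$$0\to\mathcal O_X(-4)\oplus\mathcal O_X(-5)\to\mathcal O_X(-3)^3\to\mathcal O_X\to\mathcal O_Z\to0$$

is exact. Taking Euler characteristics gives $\tau=2-3\cdot20+34+52=28$. ∎

If $X$ is not strange, Lemmas 1 and 2 give $\tau\le20+2\cdot2=24$. Together with Lemma 3, this proves Theorem A. ∎

## 3. Local Tjurina numbers

**Lemma 4.** *Let the origin $p$ be a singular point of a surface $f(s,t,u)=0$ in $\mathbb A^3_K$, and let $q$ be the quadratic part of $f$.*

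(a) *If $q$ is a square (possibly zero), then $\tau_p\ge6$.*

(b) *If $q$ is not a square and the singularity is isolated, then it is of type $A_n$.*

(c) *In all cases $\tau_p\ge2$. A node has $\tau_p=2$, and in particular is isolated.*

(d) *On a strange quartic, a singular point with $\tau_p=2$ is a node.*

*Proof.* Let $(\mathcal O,\mathfrak m)$ be the local ring of $\mathbb A^3$ at $p$.

(a) The four elements $f,f_s,f_t,f_u$ lie in $\mathfrak m^2$. The ideal they generate in the 10-dimensional algebra $\mathcal O/\mathfrak m^3$ thus has dimension at most 4, so $\tau_p\ge6$.

For the remaining statements we may assume that $q$ is not a square. Its polar form is then a nonzero alternating form on $K^3$, so it has a one-dimensional radical. After a linear change of coordinates,

$$q=st+cu^2.$$

The point is a node exactly when $c\ne0$.

(b) Higher-order terms divisible by $s$ or $t$ can be absorbed into $st$, degree by degree, by formal changes of $t$ and $s$. This gives an equation $st+\varphi(u)$. Since the singularity is isolated, $\varphi\neq0$, so $\varphi$ is a unit times $u^{n+1}$. Divide by this unit and absorb it into $s$.

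(c) Modulo $\mathfrak m^2$ we have $f_s\equiv t$ and $f_t\equiv s$. So $D=\mathcal O/(f_s,f_t)$ is a discrete valuation ring with uniformizer $u$, and $s,t\in u^2D$. Let $e$ be the coefficient of $u^3$ in $f$. In $D$ we have

$$f\equiv cu^2,\qquad f_u\equiv eu^2\pmod{u^3}.$$

Hence $\tau_p=\dim_K D/(f,f_u)\ge2$, with equality if and only if $(c,e)\ne(0,0)$.

(d) By the last criterion, it suffices to show that $e=0$ in a suitable affine chart. Let $\partial_vF=0$ with $v\ne0$.

If $p=[v]$, use (1) and the chart $x_0=1$. Then $f=Q+B$ has no cubic part, so $e=0$.

If $p\ne[v]$, choose a chart containing $p$ with $[v]$ at infinity. Then $\partial_v$ is a nonzero constant vector field on the chart. It kills $f$, hence also $q=st+cu^2$, so it is a multiple of $\partial/\partial u$. Thus $f_u=0$, and again $e=0$. ∎

## 4. Proof of Theorem B

### 4.1. The bound and the nodes

Theorem A and Lemma 4(c) give

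$$2\nu\le\tau\le28,$$

so $\nu\le14$. If $\nu\ge13$, then $\tau\ge26$, and $X$ is strange by Theorem A. If $\nu=14$, then every $\tau_p$ equals 2, so every singular point is a node by Lemma 4(d).

### 4.2. Supersingularity

Let $\nu\ge13$, and write $F$ in the form (1). Every singular point has $\tau_p\le28-2\cdot12=4$. By Lemma 4(a) and (b), its quadratic part is not a square and it is of type $A_n$. The minimal resolution $S$ of $X$ therefore has $\omega_S\cong\mathcal O_S$ and $H^1(\mathcal O_S)=0$, so it is a K3 surface. By Shioda's theorem, it remains to prove that $X$ is unirational.

The subfield

$$L=K\bigl(x_1/x_3,\ x_2/x_3,\ x_0^2/x_3^2\bigr)\subset K(X)$$

contains the square of every element of $K(X)$. It suffices to show that $L$ is a rational function field $K(\alpha,\beta)$, since then $K(X)\subset K(\sqrt\alpha,\sqrt\beta)$.

Suppose first that $a=0$. Then $Q$ is the quadratic part at the singular point $(1:0:0:0)$, so $Q\ne0$. On $X$ we have $x_0^2=B/Q$, and hence $L=K(x_1/x_3,x_2/x_3)$.

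Otherwise we may take $a=1$. Then $L$ is the function field of the double plane

$$\pi:Y=\{w^2+wQ+B=0\}\longrightarrow\mathbb P^2,$$

where $w$ has weight 2. The surface $Y$ is integral because $F$ is irreducible, and $w=x_0^2$ defines a bijective morphism $X\to Y$.

Let $y\in Y$ be a singular point, and let $p\in X$ be its preimage. Let $g(s,t,r)$ be the affine equation of $Y$ centred at $y$, where $s,t$ are coordinates on the plane and $r=w-w(y)$. Let $g_2$ be its quadratic part. With $u=x_0-x_0(p)$, the equation of $X$ at $p$ is $g(s,t,u^2)$. So $p$ is singular, with quadratic part $g_2(s,t,0)$. This is not a square, so neither is $g_2$. Thus $Y$ has finitely many singular points, and they are of type $A_n$ by Lemma 4(b).

We have $\pi_*\mathcal O_Y=\mathcal O_{\mathbb P^2}\oplus\mathcal O_{\mathbb P^2}(-2)$ and, by adjunction, $\omega_Y\cong\pi^*\mathcal O_{\mathbb P^2}(-1)$. The minimal resolution of $Y$ therefore has $H^1(\mathcal O)=H^0(\omega^{\otimes2})=0$. It is rational by Castelnuovo's criterion. This proves part 2.

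### 4.3. The variety of 14-nodal quartics

By (1), the quartic forms killed by a fixed $\partial_v$ form a vector space of dimension $1+6+15=22$. Hence

$$W=\{([v],[F])\in\mathbb P^3\times\mathbb P^{34}:\partial_vF=0\}$$

is a $\mathbb P^{21}$-bundle over $\mathbb P^3$, and so is irreducible of dimension 24. Its image $\Sigma\subset\mathbb P^{34}$, the set of strange quartics, is closed and irreducible.

Let $V\subset\mathbb P^{34}$ be the set of quartics with no singular points other than nodes. Smoothness of a conic is an open condition, so the pairs $(p,[F])$ with $p$ singular and not a node form a closed subset of $\mathbb P^3\times\mathbb P^{34}$. Its projection to $\mathbb P^{34}$ is closed, so $V$ is open. The members of $V$ are normal, since nodes are isolated.

By Lemmas 3 and 4(c), every member of $\Sigma\cap V$ has exactly $28/2=14$ nodes. Conversely, every normal quartic with 14 nodes lies in $\Sigma\cap V$ by §4.1. So the 14-nodal quartics form the open subset $\Sigma\cap V$ of $\Sigma$.

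It remains to show that this set is nonempty and that $\dim\Sigma=24$. One example does both. Choose a linear form $\ell(x_1,x_2,x_3)$ over $K$ that vanishes at none of the seven points of $\mathbb P^2(\mathbb F_2)$, and put

$$F=x_0^4+x_0^2\ell^2+x_1x_2x_3(x_1+x_2+x_3).$$

Then $F_0=0$ and

$$F_1=x_2x_3(x_2+x_3),\qquad F_2=x_1x_3(x_1+x_3),\qquad F_3=x_1x_2(x_1+x_2).$$

The common zeros of these three cubics in $\mathbb P^2$ are the points whose nonzero coordinates are all equal, that is, the seven points of $\mathbb P^2(\mathbb F_2)$. Over each of them, $F=0$ is a separable quadratic equation in $x_0^2$, so it has exactly two solutions $x_0$. The point $(1:0:0:0)$ is not on the surface. So this quartic has exactly 14 singular points, and they are nodes by §4.1.

Finally, $F_1,F_2,F_3$ are linearly independent, so the fibre of $W\to\Sigma$ over $[F]$ is a single point. By the theorem on fibre dimensions, $\dim\Sigma=\dim W=24$. This proves part 3 and completes the proof of Theorem B. ∎

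**Remark.** The number 24 in Theorem A and the threshold $\nu\ge13$ for strangeness are sharp. For a general quadratic form $G$, the quartic $x_0x_1x_2x_3+G^2=0$ considered in [CS2] is singular exactly at the 12 points where $G=0$ meets the edges of the coordinate tetrahedron. Its four partial derivatives are linearly independent, so it is not strange, and $\tau=24$.
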